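\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\overset{def}{=}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Optimal time-uniform convergence rates for three dimensional compressible MHD equations with vanishing vertical magnetic resistivity in half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast small solutions of the three dimensional compressible magnetohydrodynamics (MHD) equations converge as the vertical resistivity $\eps$ tends to zero. The domain is a half space with a no-slip, perfectly conducting wall. Gao, Wu and Xie obtained the time-uniform $L^2$ rate $\eps^{1/4}$. Under weaker assumptions, we prove the time-uniform rates $\eps^{1/2}$ for the magnetic field and $\eps^{3/4}$ for the density and the velocity. The exponents for the magnetic field and the density are optimal, and we compute the exact coefficient of $\eps^{1/2}$ in the maximal error. On a bounded time interval, the error is either exactly of order $\eps^{3/4}$ or $O(\eps)$, according to an explicit condition on the wall. The time-uniform $L^\infty$ rate is also improved, from $\eps^{1/32}$ to $\eps^{3/8}$.
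\end{abstract}

\tableofcontents

\section{Introduction}

The compressible MHD equations describe an electrically conducting gas together with the magnetic field that it carries. When magnetic diffusion is much weaker across a wall than along it, it is natural to drop the weak part and to ask how large the resulting error can become. We study this question in $\Omega\df\R^2\times\R_+$ for the system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho^\eps+\dv(\rho^\eps v^\eps)=0,\\
&\rho^\eps(\partial_tv^\eps+v^\eps\cdot\nabla v^\eps)-\mu\Delta v^\eps-(\mu+\lambda)\nabla\dv v^\eps+\nabla P(\rho^\eps)=\dv\T(B^\eps),\\
&\partial_tB^\eps-\Delta_hB^\eps-\eps\partial_3^2B^\eps=f(v^\eps,B^\eps),\qquad \dv B^\eps=0,\\
&(\rho^\eps,v^\eps,B^\eps)|_{t=0}=(\rho_0,v_0,B_0),
\end{aligned}\right.
\end{equation}
where $0<\eps\le1$, $\Delta_h=\partial_1^2+\partial_2^2$ and
\[
\T(B)\df B\otimes B-\tfrac12|B|^2I,\qquad f(v,B)\df-v\cdot\nabla B-B\dv v+B\cdot\nabla v.
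\]
The pressure is smooth with $P'>0$ and $P'(1)=1$. The viscosities satisfy $\mu>0$ and $2\mu+3\lambda\ge0$. On the wall we impose
\begin{equation}\label{bc}
v^\eps=0,\qquad B_3^\eps=0,\qquad\partial_3B_h^\eps=0\qquad\text{at }x_3=0.
\end{equation}
The \emph{limit system} is \eqref{mhd} with $\eps=0$ and only the first two conditions in \eqref{bc}. Its solution is denoted by $(\rho^0,v^0,B^0)$. Our goal is to find the true size of the difference between the two solutions, uniformly for $t\ge0$.

\textbf{Related literature}: The small data theory of the compressible Navier--Stokes equations in the half space is due to Matsumura and Nishida \cite{MN}, and the decay theory to Kagei and Kobayashi \cite{KK}. Gao \cite{Gao} extended both to fully resistive MHD. The limit system was solved in $\R^3$ by Wu and Zhai \cite{WZ}, and in $\Omega$ by Gao and Xie \cite{GX}.

The closest work is that of Gao, Wu and Xie \cite{GWX}. They constructed global solutions of \eqref{mhd}--\eqref{bc} with conormal bounds independent of $\eps$. They then proved the time-uniform convergence rates $\eps^{1/4}$ in $L^2$ and $\eps^{1/32}$ in $L^\infty$ \cite[Theorem 1.11 and Remark 1.12]{GWX}. To our knowledge these are the best rates available for this problem. Global-in-time vanishing dissipation limits for other anisotropic systems are treated in \cite{GWYY,GPWY,GHPW}. On bounded time intervals, the exponent $3/4$ is familiar from the weak boundary layers created by Navier conditions \cite{IS,GK}.

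\textbf{Notations}: We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $x_h=(x_1,x_2)$, $\nabla_h=(\partial_1,\partial_2)$ and $B_h=(B_1,B_2)$. We set
\[
\theta\df1+t,\qquad \Omega_T\df(0,T)\times\Omega,\qquad a^\eps\df\rho^\eps-1,\qquad U^\eps\df(a^\eps,v^\eps,B^\eps)\quad(\eps\ge0),
\]
and $U_0=(a_0,v_0,B_0)$ denotes the data. For a function $\phi$ of $x_3$ and a function $F$ on $\Omega$, let
\[
[\phi]_k\df\|\phi\|_{H^k(\R_+)}\ \ (k\in\mathbb N),\qquad[\phi]_{3/2}\df[\phi]_1^{1/2}[\phi]_2^{1/2},\qquad
\|F\|_{p,k}\df\big\|[F(x_h,\cdot)]_k\big\|_{L^p(\R^2)},
\]
where $k=3/2$ is allowed in the last definition. The conormal space $H^m_{co}$ is defined by the fields $Z_1=\partial_1$, $Z_2=\partial_2$ and $Z_3=\frac{x_3}{1+x_3}\partial_3$. The constants in $\lesssim$ may depend on the limit solution, but never on $\eps$ or $t$.

We call the data \emph{compatible} if they meet the conditions required by the solution classes below. That is, $\dv B_0=0$, and $v_0$, $\partial_tv|_{t=0}$, $B_{0,3}$, $\partial_3B_{0,h}$ vanish on the wall. Here $\partial_tv|_{t=0}$ is computed from the momentum equation. A \emph{global strong solution} of \eqref{mhd}--\eqref{bc} is a solution with $\frac12\le\rho^\eps\le\frac32$ such that, for every $T$,
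\[
U^\eps\in L^\infty(0,T;H^1),\qquad(v^\eps,B^\eps)\in L^2(0,T;H^2),\qquad\partial_tU^\eps\in L^2(\Omega_T).
\]

We rely on two known results. The first is the case $s=3$ of the theorems of Gao and Xie, as stated in \cite[Theorems 1.8 and 1.9]{GWX}.

\begin{theo}[Global solution and decay of limit system \cite{GX}]\label{ThA}
There is $\eta_1>0$ such that, if the data are compatible and
\begin{equation}\label{H}
\|U_0\|_{H^3}+\|(a_0,\rho_0v_0)\|_{L^1}+\|(B_0,\partial_3B_0)\|_{1,0}\le\eta_1,
\end{equation}
then the limit system has a unique global solution. It is continuous and bounded in $H^3$, satisfies $\frac12\le\rho^0\le\frac32$, and
\begin{gather}
\int_0^\infty\Big(\|\nabla a^0\|_{H^2}^2+\|(\nabla v^0,\nabla_hB^0)\|_{H^3}^2+\|\partial_tU^0\|_{H^2}^2\Big)dt<\infty,\label{diss}\\
\|(a^0,v^0)\|\lesssim\theta^{-\frac34},\qquad\|(\nabla a^0,\nabla v^0,\nabla_hB^0)\|\lesssim\theta^{-1},\qquad\|(B^0,\partial_3B^0)\|\lesssim\theta^{-\frac12}.\label{decay}
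\end{gather}
\end{theo}

The decay is stated there for $\rho^0v^0$ in place of $v^0$. This is equivalent, because $v^0$ and $1/\rho^0$ are bounded.

\begin{theo}[Global solution of original system {\cite[Theorem 1.1]{GWX}}]\label{ThB}
Let $m\ge4$. There is $\delta_0>0$ such that, if the data are compatible and
\begin{equation}\label{Hco}
\|U_0\|_{H^m_{co}}+\|\partial_3U_0\|_{H^{m-1}_{co}}+\|\partial_3^2(v_0,\eps B_0)\|_{H^{m-2}_{co}}\le\delta_0,
\end{equation}
then \eqref{mhd}--\eqref{bc} has a global strong solution with $\|U^\eps\|_{H^m_{co}}+\|\partial_3U^\eps\|_{H^{m-1}_{co}}\lesssim\delta_0$ for all $t\ge0$.
\end{theo}

Let $S_N(\tau)$ and $S_D(\tau)$ be the heat semigroups $e^{\tau\partial_3^2}$ on $\R_+$ with Neumann and Dirichlet conditions. For a vector field put
\[
S(\tau)B\df\big(S_N(\tau)B_1,\ S_N(\tau)B_2,\ S_D(\tau)B_3\big).
\]
Our main result is the following.

\begin{theo}[Time-uniform convergence rates]\label{Th1}
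Let the data be compatible and satisfy \eqref{H}. Let $U^\eps$ be any global strong solution of \eqref{mhd}--\eqref{bc}, and put $W^\eps(t)\df S(\eps t)B^0(t)$. Then
\begin{equation}\label{main}
\sup_{t\ge0}\big\|(\rho^\eps-\rho^0,\,v^\eps-v^0,\,B^\eps-W^\eps)\big\|
+\big\|\big(\nabla(v^\eps-v^0),\nabla_h(B^\eps-W^\eps)\big)\big\|_{L^2(\Omega_\infty)}\lesssim\eps^{\frac34},
\end{equation}
and for all $t\ge0$
\begin{equation}\label{mainB}
\|B^\eps(t)-B^0(t)\|\lesssim\min\big\{\eps^{\frac12},\ \eps^{\frac34}(1+t)^{\frac38}\big\}.
\end{equation}
\end{theo}

\begin{rema}
The rate $\eps^{1/4}$ in \cite{GWX} requires \eqref{H} together with \eqref{Hco} for some $m\ge6$. The proof of Theorem \ref{Th1} uses no uniform bound on derivatives of $U^\eps$ and no decay of $U^\eps$. Condition \eqref{Hco} is needed only to provide a solution, and $m=4$ suffices for that.
\end{rema}

In \cite[Theorem 1.1]{GWX}, the convergence in conormal norms is local in space and time and has no rate. Theorem \ref{Th1} strengthens it as follows.

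\begin{coro}[Convergence rates in stronger norms]\label{Co}
Assume also \eqref{Hco} for some $m\ge4$, and let $U^\eps$ be given by Theorem \ref{ThB}. Then
\[
\sup_{t\ge0}\|U^\eps-U^0\|_{L^\infty}\lesssim\eps^{\frac38},\qquad
\sup_{t\ge0}\|U^\eps-U^0\|_{H^k_{co}}\lesssim\eps^{\frac12(1-\frac km)}\quad(0\le k<m).
\]
\end{coro}

In the next two theorems, $U^\eps$ is a family of solutions as in Theorem \ref{Th1}, with the same data for all $\eps$. Let $G_t(x_h)\df(4\pi t)^{-1}e^{-|x_h|^2/4t}$ and
\begin{equation}\label{M}
M(x_3)\df\int_{\R^2}B_0\,dx_h+J'(x_3),\qquad J(x_3)\df\int_0^\infty\!\!\int_{\R^2}(B_3^0v^0-v_3^0B^0)\,dx_h\,dt.
\end{equation}

\begin{theo}[Exact size of the maximal error]\label{Th2}
We have $M\in H^1(\R_+)$ and $M_3=0$. As $\eps\to0$,
\begin{equation}\label{exp}
\sup_{t>0}\big\|B^\eps(t)-B^0(t)-G_t\,(S(\eps t)-1)M\big\|=o(\eps^{\frac12}).
\end{equation}
Consequently
\begin{equation}\label{const}
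\lim_{\eps\to0}\ \eps^{-\frac12}\sup_{t\ge0}\|U^\eps(t)-U^0(t)\|=\sup_{\tau>0}\frac{\|S(\tau)M-M\|_{L^2(\R_+)}}{\sqrt{8\pi\tau}}.
\end{equation}
This limit is positive if and only if $M\ne0$. There are arbitrarily small smooth compatible data which satisfy \eqref{H} and \eqref{Hco} and have $M\neq0$.
\end{theo}

\begin{theo}[Sharp rates on bounded time intervals]\label{Th3}
Fix $T>0$ and let $\gamma\df\partial_3B^0_h|_{x_3=0}$ on $(0,T)\times\R^2$. The following hold for small $\eps$, with constants depending on $T$.
\begin{itemize}
\item[(i)] If $\gamma\equiv0$, then $\sup_{t\le T}\|U^\eps-U^0\|\lesssim\eps$.
\item[(ii)] If $\gamma\not\equiv0$, then $\|B^\eps-B^0\|_{L^2(\Omega_T)}\gtrsim\eps^{3/4}$.
\item[(iii)] If $\gamma\cdot B_h^0|_{x_3=0}\not\equiv0$, then also $\|\rho^\eps-\rho^0\|_{L^2(\Omega_T)}\gtrsim\eps^{3/4}$.
\end{itemize}
There are arbitrarily small compatible data in $C_c^\infty(\overline\Omega)$ which satisfy \eqref{H} and \eqref{Hco} and for which (iii) applies for every $T$.
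\end{theo}

\begin{rema}
Thus none of the powers of $\eps$ in \eqref{main} and \eqref{mainB} can be raised. We do not claim optimality for the $L^2$ rate of the velocity alone, or for the rates in Corollary \ref{Co}.
\end{rema}

We now describe the obstacles in the proofs and how they are removed.

\textbf{Step 1: Analysis on the upper bound.}
The error has two sources. A wall layer of width and amplitude $\eps^{1/2}$ contributes $\eps^{3/4}$. Vertical diffusion in the bulk changes $B^0$ by an amount comparable to its own size when $t\sim\eps^{-1}$, and this contributes $\eps^{1/2}$. The field $W^\eps$ contains the second effect and satisfies \eqref{bc} exactly. Its residual is a commutator, for which we prove a half-line estimate of Friedrichs type (compare \cite{DL}).

We then use the relative energy method \cite{Ge,FJN}. The usual potential energy produces the coefficient $\|\dv v^0\|_{L^\infty}$, which \eqref{diss} and \eqref{decay} do not make integrable in time. The authors of \cite{GWX} handle this by a Taylor expansion and an integration by parts in time. We evaluate the potential at the ratio $\rho^\eps/\rho^0$, and the term does not appear.

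\textbf{Step 2: Analysis on the time scale $\eps^{-1}$.}
By \eqref{main}, the leading error is $(S(\eps t)-1)B^0(t)$. We show that $B^0(t)\approx G_tM$, with one vertical derivative under control. Profiles of this form were found for incompressible anisotropic flows by Fujii \cite{Fu} and Li \cite{Li}.

\textbf{Step 3: Analysis on the wall layer.}
We test the difference equations against functions supported in a thin part of the layer. The induction equation detects the mismatch $\gamma$ in the boundary condition. The normal momentum balance then transfers this lower bound to the density.

Section \ref{S2} proves Theorem \ref{Th1} and Corollary \ref{Co}. Sections \ref{S3} and \ref{S4} prove Theorems \ref{Th2} and \ref{Th3}. Appendix \ref{App} contains the functional inequalities that we use.

\section{Time-uniform convergence rate of global solutions}\label{S2}

From now on we abbreviate
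\[
(r,V,B)\df(\rho^0,v^0,B^0),\qquad(\rho,v)\df(\rho^\eps,v^\eps),\qquad(\bar\rho,\bar v,\bar B)\df(\rho-r,\ v-V,\ B^\eps-B),
\]
and we put
\[
\psi(s)\df\int_1^s\frac{P(z)-P(1)}{z^2}\,dz .
\]
Since $P'>0$, we have $\psi(s)\sim(s-1)^2$ on $[\frac13,3]$.

\subsection{Weighted estimates of the limit solution}

Define
\[
g(t)\df1+\theta^{\frac54}\|\nabla V\|+\theta^{\frac12}\|(\nabla V,\nabla_hB)\|_{H^3}.
\]

\begin{lemm}\label{L1}
We have
\begin{equation}\label{g}
\int_0^tg^2\,ds\lesssim1+t,\qquad\int_0^\infty\theta^{-\alpha}g^2\,dt<\infty\quad\text{for every }\alpha>1.
\end{equation}
For $0\le k\le3$,
\begin{equation}\label{int}
\|\nabla V\|_{H^k}\lesssim\theta^{-\frac54+\frac k4}g,\qquad\|\nabla_hB\|_{H^k}\lesssim\theta^{-1+\frac k6}g^{\frac k3},\qquad\|B\|_{H^2}\lesssim\theta^{-\frac14}.
\end{equation}
Moreover,
\begin{equation}\label{tab}
\begin{aligned}
&\|B\|_{2,3/2}\lesssim\theta^{-\frac38},&&\|\nabla_hB\|_{2,3/2}\lesssim\theta^{-\frac34}g^{\frac12},&&\|\nabla V\|_{2,3/2}\lesssim\theta^{-\frac78}g,\\
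&\|B\|_{4,1}\lesssim\theta^{-\frac23}g^{\frac16},&&\|B\|_{4,3/2}\lesssim\theta^{-\frac9{16}}g^{\frac14},&&\|V\|_{4,3/2}\lesssim\theta^{-\frac{13}{16}}g^{\frac34}.
\end{aligned}
\end{equation}
\end{lemm}

\begin{proof}
The continuity and momentum equations give
\[
\frac d{dt}\int_\Omega\Big(r\psi(r)+\frac r2|V|^2\Big)+\mu\|\nabla V\|^2+(\mu+\lambda)\|\dv V\|^2=-\int_\Omega\T(B):\nabla V.
\]
By \eqref{a3} and \eqref{decay},
\[
\|\T(B)\|\lesssim\|\nabla_hB\|\,\|\partial_3B\|^{\frac12}\|B\|^{\frac12}\lesssim\theta^{-\frac32}.
\]
Apply Young's inequality and integrate over $(t,\infty)$. This yields
\[
\int_t^\infty\|\nabla V\|^2ds\lesssim\|(r-1,V)(t)\|^2+\theta^{-2}\lesssim\theta^{-\frac32}.
\]
Together with \eqref{diss}, it shows that the integral of $g^2$ over $\{2^j\le\theta\le2^{j+1}\}$ is $O(2^j)$. Summation over $j$ proves \eqref{g}.

The first two bounds in \eqref{int} follow by interpolation between $L^2$ and $H^3$. The third follows from $\|B\|_{H^2}^2\lesssim\|B\|_{H^1}\|B\|_{H^3}$.

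By \eqref{a2}, \eqref{decay} and \eqref{int},
\[
\|B\|_{4,1}\lesssim\theta^{-\frac23}g^{\frac16},\quad\|B\|_{4,2}\lesssim\theta^{-\frac{11}{24}}g^{\frac13},\quad
\|V\|_{4,1}\lesssim\theta^{-\frac78}g^{\frac12},\quad\|V\|_{4,2}\lesssim\theta^{-\frac34}g.
\]
Now \eqref{tab} follows from H\"older's inequality in the form $\|F\|_{p,3/2}\le\|F\|_{p,1}^{1/2}\|F\|_{p,2}^{1/2}$.
\end{proof}

\subsection{Estimates of the vertical heat semigroup}

\begin{lemm}\label{L2}
Let $\tau>0$ and $\phi\in H^1(\R_+)$. Let either $S=S_N(\tau)$, or $S=S_D(\tau)$ and $\phi(0)=0$. Then
\begin{equation}\label{s1}
[S\phi]_0\le[\phi]_0,\qquad[(S\phi)']_0\le[\phi']_0,\qquad[(S-1)\phi]_0\le\tau^{\frac12}[\phi']_0.
\end{equation}
If in addition $\phi,u\in H^2(\R_+)$ and $u(0)=0$, then
\begin{gather}
[(S-1)\phi]_0+\tau[(S\phi)'']_0\lesssim\tau^{\frac34}[\phi]_{3/2},\label{s2}\\
[S(u\phi')-u(S\phi)']_0\lesssim\tau^{\frac34}[u']_1[\phi]_{3/2}.\label{s3}
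\end{gather}
\end{lemm}

\begin{proof}
Extend $\phi$ evenly in the Neumann case and oddly in the Dirichlet case. The extension belongs to $H^1(\R)$, and $S\phi=k_\tau*\phi$ with $k_\tau(y)=(4\pi\tau)^{-1/2}e^{-y^2/4\tau}$. Plancherel's theorem and $1-e^{-s}\le s^{1/2}$ give \eqref{s1}.

Let $p$ be the derivative of the extension. It may jump at the origin, but we claim that
\begin{equation}\label{transl}
\|p(\cdot-y)-p\|_{L^2(\R)}^2\lesssim|y|\,[\phi']_0[\phi'']_0 .
\end{equation}
The points $x$ for which $x$ and $x-y$ have the same sign contribute at most $C\min\{[\phi']_0^2,\,y^2[\phi'']_0^2\}$. The remaining points form an interval of length $|y|$, and $|p|^2\le2[\phi']_0[\phi'']_0$ there. This proves \eqref{transl}.

Since $k_\tau'$ has mean zero,
\[
(S\phi)''=\int_\R k_\tau'(y)\big(p(\cdot-y)-p\big)\,dy .
\]
Hence $[(S\phi)'']_0\lesssim\tau^{-1/4}[\phi]_{3/2}$. Integration in $\tau$ gives the other half of \eqref{s2}.

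For \eqref{s3}, extend $u$ oddly. Since $u(0)=0$, the extension is in $H^2(\R)$. The product $up$ has the same parity as $\phi$, so
\[
\big(S(u\phi')-u(S\phi)'\big)(x)=\int_\R k_\tau(y)\big(u(x-y)-u(x)\big)p(x-y)\,dy.
\]
We have $|u(x-y)-u(x)+yu'(x)|\lesssim|y|^{3/2}[u'']_0$ and $-yk_\tau=2\tau k_\tau'$. The integral therefore equals $2\tau u'(S\phi)''$ plus a term whose $L^2$ norm is at most $C\tau^{3/4}[u'']_0[\phi']_0$. Now use \eqref{s2} and $\|u'\|_{L^\infty}\lesssim[u']_1$.
\end{proof}

\subsection{Estimates of the residuals}

Write $S=S(\eps t)$ and $\beta\df W^\eps-B=(S-1)B$. Since $B_3=0$ on the wall, $\partial_3S_DB_3=S_N\partial_3B_3$, and therefore $\dv W^\eps=0$. Also $W^\eps(0)=B_0$. For $t>0$, the field $W^\eps$ satisfies the magnetic conditions in \eqref{bc}, and
\begin{equation}\label{W}
\partial_tW^\eps-\Delta_hW^\eps-\eps\partial_3^2W^\eps=f(V,W^\eps)+R,\qquad R\df Sf(V,B)-f(V,SB).
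\end{equation}
By \eqref{s2}, every term here belongs to $L^2(\Omega_T)$. From \eqref{s1}, \eqref{s2}, \eqref{decay} and \eqref{tab} we get
\begin{equation}\label{beta}
\|\beta\|\lesssim\min\big\{\eps^{\frac12},\ \eps^{\frac34}\theta^{\frac38}\big\},\qquad\|\nabla_h\beta\|\lesssim\eps^{\frac34}g^{\frac12}.
\end{equation}

\begin{lemm}\label{L3}
We have
\[
\int_0^\infty\|\T(W^\eps)-\T(B)\|^2dt\lesssim\eps^{\frac32},\qquad\int_0^\infty\|R\|_{4/3,0}^{4/3}\,dt\lesssim\eps.
\]
\end{lemm}

\begin{proof}
Pointwise, $|\T(W^\eps)-\T(B)|\lesssim(|W^\eps|+|B|)|\beta|$. By \eqref{a3}, \eqref{s1} and \eqref{beta},
\[
\|\T(W^\eps)-\T(B)\|\lesssim\|\nabla_hB\|^{\frac12}\|\partial_3B\|^{\frac12}\|\beta\|^{\frac12}\|\nabla_h\beta\|^{\frac12}\lesssim\eps^{\frac34}\theta^{-\frac9{16}}g^{\frac14}.
\]
The square of the right side is integrable by \eqref{g}. This proves the first estimate.

Next write $f(V,B)=-V_3\partial_3B+f_*(V,B)$, where
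\[
f_*(V,B)\df-V_h\cdot\nabla_hB-B\dv V+B\cdot\nabla V .
\]
Then
\[
R=-\big(S(V_3\partial_3B)-V_3\partial_3SB\big)+(S-1)f_*(V,B)-f_*(V,\beta).
\]
Fix $x_h$. We estimate the first term by \eqref{s3}. Each product in the third component of $f_*(V,B)$ vanishes on the wall, so \eqref{s2} and \eqref{a4} apply to every product in the second term. For the last term we use
\[
[f_*(V,\beta)]_0\lesssim[V]_1[\nabla_h\beta]_0+[\nabla V]_1[\beta]_0
\]
and \eqref{s2}. Since $[\,\cdot\,]_1\le[\,\cdot\,]_{3/2}$, we arrive at
\[
[R]_0\lesssim(\eps t)^{\frac34}\Big([V]_{3/2}[\nabla_hB]_{3/2}+[B]_1[\nabla V]_{3/2}+[B]_{3/2}[\nabla V]_1\Big).
\]
In each product, take the first factor in $L^4(\R^2)$ and the second in $L^2(\R^2)$. By Lemma \ref{L1},
\[
\|R\|_{4/3,0}\lesssim(\eps\theta)^{\frac34}\Big(\theta^{-\frac{25}{16}}g^{\frac54}+\theta^{-\frac{37}{24}}g^{\frac76}+\theta^{-\frac{25}{16}}g^{\frac54}\Big)\lesssim\eps^{\frac34}\theta^{-\frac{19}{24}}g^{\frac54}.
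\]
Thus $\|R\|_{4/3,0}^{4/3}\lesssim\eps\,\theta^{-19/18}g^2$, and \eqref{g} completes the proof.
\end{proof}

\subsection{Relative energy estimate}

Let $W$ be either $W^\eps$ or $B$. Put $b\df B^\eps-W$ and $\sigma\df\rho/r\in[\frac13,3]$, and define
\[
\mathcal E\df\int_\Omega\Big(\rho\psi(\sigma)+\frac\rho2|\bar v|^2+\frac12|b|^2\Big)\sim\|(\bar\rho,\bar v,b)\|^2,
\]
\[
\mathcal R\df\int_\Omega\Big(\big(\partial_tW-\Delta_hW-f(V,W)\big)\cdot b+\eps\,\partial_3W\cdot\partial_3b\Big).
\]

\begin{lemm}\label{L4}
There is $K\in L^1(0,\infty)$, depending only on the limit solution, such that
\begin{equation}\label{rel}
\frac{d\mathcal E}{dt}+\frac\mu2\|\nabla\bar v\|^2+\frac12\|\nabla_hb\|^2\le K\mathcal E+C\|\T(W)-\T(B)\|^2-\mathcal R.
\end{equation}
\end{lemm}

\begin{proof}
The two continuity equations give
\[
(\partial_t+v\cdot\nabla)\sigma=-\frac\sigma r\dv(r\bar v).
\]
Since $\sigma^2\psi'(\sigma)=P(\sigma)-P(1)$, it follows that
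\begin{equation}\label{e1}
\frac d{dt}\int_\Omega\rho\psi(\sigma)=-\int_\Omega\big(P(\sigma)-P(1)\big)\big(r\dv\bar v+\bar v\cdot\nabla r\big).
\end{equation}
Subtract the momentum equations and multiply by $\bar v$. This gives
\begin{equation}\label{e2}
\frac12\frac d{dt}\int_\Omega\rho|\bar v|^2+\mu\|\nabla\bar v\|^2+(\mu+\lambda)\|\dv\bar v\|^2
=\int_\Omega\big(P(\rho)-P(r)\big)\dv\bar v+I_2-\int_\Omega\big(\T(B^\eps)-\T(B)\big):\nabla\bar v,
\end{equation}
where
\[
I_2\df-\int_\Omega\big(\bar\rho(\partial_tV+V\cdot\nabla V)+\rho\,\bar v\cdot\nabla V\big)\cdot\bar v .
\]
Next multiply the induction equation by $b$. There is no boundary term, because $\partial_3B^\eps_h=0$ and $b_3=0$ on the wall. We obtain
\begin{equation}\label{e3}
\frac12\frac d{dt}\|b\|^2+\|\nabla_hb\|^2+\eps\|\partial_3b\|^2=\int_\Omega\big(f(\bar v,b)+f(\bar v,W)+f(V,b)\big)\cdot b-\mathcal R.
\end{equation}
If $u$ vanishes on the wall, then $\int f(u,A)\cdot A=\int\T(A):\nabla u$ for every field $A$. Taking $u=\bar v$ and $A=W+b$, and then $A=W$, we find
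\[
\int_\Omega\big(f(\bar v,b)+f(\bar v,W)\big)\cdot b-\int_\Omega\big(\T(B^\eps)-\T(W)\big):\nabla\bar v=-\int_\Omega f(\bar v,b)\cdot W.
\]
Also $f(\bar v,b)_i=\partial_j(b_j\bar v_i-\bar v_jb_i)$, since $\dv b=0$. Hence the right sides of \eqref{e1}--\eqref{e3} add up to $I_1+\dots+I_5-\mathcal R$, where
\begin{align*}
I_1&\df\int_\Omega\Big(Q\dv\bar v-\big(P(\sigma)-P(1)\big)\bar v\cdot\nabla r\Big),&
Q&\df P(r\sigma)-P(r)-r\big(P(\sigma)-P(1)\big),\\
I_3&\df\int_\Omega\T(b):\nabla V,&
I_4&\df\int_\Omega\big((b\cdot\nabla W)\cdot\bar v-(\bar v\cdot\nabla W)\cdot b\big),\\
I_5&\df-\int_\Omega\big(\T(W)-\T(B)\big):\nabla\bar v.
\end{align*}
The smooth function $Q$ vanishes when $r=1$ and when $\sigma=1$. Therefore $|Q|\lesssim|r-1|\,|\bar\rho|$. By \eqref{a1} and the boundedness of $V$,
\begin{align*}
|I_1|&\lesssim\big(\|r-1\|_{L^\infty}+\|\nabla r\|_{L^3}\big)\|\bar\rho\|\,\|\nabla\bar v\|\lesssim\|\nabla r\|_{H^1}\mathcal E^{\frac12}\|\nabla\bar v\|,\\
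|I_2|&\lesssim\|(\partial_tV,\nabla V)\|_{L^3}\|(\bar\rho,\bar v)\|\,\|\bar v\|_{L^6}\lesssim\|(\partial_tV,\nabla V)\|_{H^1}\mathcal E^{\frac12}\|\nabla\bar v\|.
\end{align*}
By \eqref{a2}, \eqref{a3} and \eqref{s1},
\begin{align*}
|I_3|&\lesssim\|\nabla V\|_{2,1}\|b\|_{4,0}^2\lesssim\|\nabla V\|_{H^1}\mathcal E^{\frac12}\|\nabla_hb\|,\\
|I_4|&\lesssim\big\||\bar v|\,|\nabla W|\big\|\,\|b\|\lesssim\|\nabla B\|^{\frac12}\|\nabla_h\nabla B\|^{\frac12}\mathcal E^{\frac12}\|\nabla\bar v\|.
\end{align*}
Young's inequality now gives \eqref{rel} with
\[
K=C\Big(\|(\nabla r,\partial_tV,\nabla V)\|_{H^1}^2+\|\nabla B\|\,\|\nabla_h\nabla B\|\Big).
\]
The first term is integrable by \eqref{diss}. The second is $O(\theta^{-4/3}g^{1/3})$ by \eqref{int}, so it is integrable by \eqref{g}.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

Take $W=W^\eps$ in Lemma \ref{L4}. By \eqref{W} and the boundary conditions, $\mathcal R=\int_\Omega R\cdot b$. By \eqref{a2},
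\[
|\mathcal R|\le C\|R\|_{4/3,0}\|b\|^{\frac12}\|\nabla_hb\|^{\frac12}\le\frac14\|\nabla_hb\|^2+C\|R\|_{4/3,0}^{4/3}\,\mathcal E^{\frac13}.
\]
Let $Y\df\sup_{t\le T}\mathcal E(t)$, which is finite. Since $\mathcal E(0)=0$, Gronwall's inequality and Lemma \ref{L3} yield
\[
Y+\int_0^T\|(\nabla\bar v,\nabla_hb)\|^2dt\le C\big(\eps^{\frac32}+\eps Y^{\frac13}\big)\le\frac12Y+C\eps^{\frac32}.
\]
The constant is independent of $T$, so \eqref{main} follows. Finally $\bar B=b+\beta$, and \eqref{beta} gives \eqref{mainB}. \qed

\subsection{Proof of Corollary \ref{Co}}

Condition \eqref{Hco} persists when $\eps$ decreases, and $U^\eps(t)\to U^0(t)$ in $L^2$. So $U^0$ also obeys the bound of Theorem \ref{ThB}. The conormal estimate then follows from \eqref{a6} and Theorem \ref{Th1}.

The operator $S$ commutes with horizontal derivatives. By \eqref{s1}, the norm $\|(1-\Delta_h)^{3/2}\partial_3(\bar\rho,\bar v,b)\|$ is therefore bounded uniformly in $t$ and $\eps$. Hence \eqref{a5} and \eqref{main} give $\|(\bar\rho,\bar v,b)\|_{L^\infty}\lesssim\eps^{3/8}$.

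It remains to estimate $\beta$. Let a hat denote the Fourier transform in $x_h$. Lemma \ref{L2} and interpolation in $x_3$ give
\[
[\hat\beta]_0^{\frac12}[\partial_3\hat\beta]_0^{\frac12}\lesssim(\eps t)^{\frac38}[\hat B]_1^{\frac34}[\hat B]_2^{\frac14}\lesssim(\eps t)^{\frac38}[\hat B]_0^{\frac7{12}}[\hat B]_3^{\frac5{12}}.
\]
The weight $(|\xi|+|\xi|^2)^{-7/12}$ belongs to $L^2(\R^2)$. Also $\|\nabla_h^2B\|\lesssim\|\nabla_hB\|^{2/3}\|\nabla_h^4B\|^{1/3}\lesssim\theta^{-2/3}$. By \eqref{a5} and H\"older's inequality,
\[
\|\beta\|_{L^\infty}\lesssim(\eps t)^{\frac38}\|(\nabla_hB,\nabla_h^2B)\|^{\frac7{12}}\|B\|_{H^3}^{\frac5{12}}\lesssim\eps^{\frac38}\theta^{\frac38-\frac7{18}}\le\eps^{\frac38}.
\]
This completes the proof. \qed

\section{Asymptotic behavior of the magnetic error}\label{S3}

\subsection{Asymptotic profile of the limit magnetic field}

\begin{lemm}\label{L5}
The functions in \eqref{M} satisfy $J,M\in H^1(\R_+)$, $J(0)=0$ and $M_3=0$. Moreover,
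\[
\omega(t)\df t^{\frac12}\|B(t)-G_tM\|_{2,1}\longrightarrow0\qquad\text{as }t\to\infty.
\]
\end{lemm}

\begin{proof}
Write $f=f(V,B)$. For fixed $x_h$,
\[
[f]_1\lesssim\|V\|_{L^\infty(\R_+)}[\nabla B]_1+[\nabla V]_1\big([B]_1+[\nabla B]_0\big).
\]
Interpolation with \eqref{decay} gives $\|\nabla V\|_{H^1}\lesssim\theta^{-5/6}g^{1/3}$. Hence
\begin{equation}\label{f}
\|f\|_{1,1}\lesssim\|V\|^{\frac12}\|\partial_3V\|^{\frac12}\|B\|_{H^2}+\|\nabla V\|_{H^1}\|B\|_{H^1}\lesssim\theta^{-\frac98}g^{\frac13},
\end{equation}
which is integrable in time. Similarly,
\[
[J]_1\lesssim\int_0^\infty\|V\|_{H^1}\|B\|_{H^1}\,dt<\infty .
\]
We have $J(0)=0$ because $V$ vanishes on the wall. Since $f_i=\partial_j(B_jV_i-V_jB_i)$,
\[
M=\int_{\R^2}B_0\,dx_h+\int_0^\infty\!\!\int_{\R^2}f\,dx_h\,dt\in H^1(\R_+).
\]
Clearly $J_3=0$. The function $\int B_{0,3}\,dx_h$ is square integrable, and it is constant because $\dv B_0=0$. So $M_3=0$.

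By Duhamel's formula, $B(t)-G_tM$ equals
\begin{multline*}
\int_{\R^2}\big(G_t(\cdot-y)-G_t\big)B_0(y,\cdot)\,dy+\int_0^{t/2}\!\!\int_{\R^2}\big(G_{t-s}(\cdot-y)-G_t\big)f(s,y,\cdot)\,dy\,ds\\
-G_t\int_{t/2}^\infty\!\int_{\R^2}f\,dy\,ds+\int_{t/2}^te^{(t-s)\Delta_h}f(s)\,ds.
\end{multline*}
Recall that $\|G_t\|_{L^2(\R^2)}=(8\pi t)^{-1/2}$. The quantity $t^{1/2}\|G_{t-s}(\cdot-y)-G_t\|_{L^2(\R^2)}$ is bounded for $0\le s\le t/2$, and it tends to zero for fixed $(s,y)$. By Minkowski's inequality and dominated convergence, the first three terms are $o(t^{-1/2})$ in the norm $\|\cdot\|_{2,1}$. For $t\ge1$, \eqref{f} and \eqref{g} bound the last term by
\[
Ct^{-\frac98}\Big(\int_{t/2}^t(t-s)^{-\frac35}ds\Big)^{\frac56}\Big(\int_0^tg^2\,ds\Big)^{\frac16}\lesssim t^{-\frac58}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}

Let $\Lambda(\tau)\df(8\pi\tau)^{-1/2}[(S(\tau)-1)M]_0$, so that
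\begin{equation}\label{Lam}
\|G_t(S(\eps t)-1)M\|=\eps^{\frac12}\Lambda(\eps t).
\end{equation}
Extend $M$ evenly, and let $\widehat M$ be its Fourier transform in $x_3$. Then $\Lambda(\tau)^2$ is a constant multiple of
\[
\int_\R\frac{(1-e^{-\tau\xi^2})^2}{\tau\xi^2}\,|\xi\widehat M(\xi)|^2\,d\xi .
\]
Thus $\Lambda$ is bounded, and $\Lambda(\tau)\to0$ as $\tau\to0$. It is positive unless $M=0$.

By \eqref{main}, the estimate \eqref{exp} reduces to showing that
\[
X(t)\df\big\|(S(\eps t)-1)(B(t)-G_tM)\big\|
\]
is $o(\eps^{1/2})$ uniformly in $t$. Fix $t_0>0$. For $t\ge t_0$, \eqref{s1} gives $X(t)\le\eps^{1/2}\omega(t)$. For $t\le t_0$, \eqref{beta} and \eqref{Lam} give
\[
X(t)\le C\eps^{\frac34}(1+t_0)^{\frac38}+\eps^{\frac12}\sup_{\tau\le\eps t_0}\Lambda(\tau).
\]
Hence $\limsup_{\eps\to0}\eps^{-1/2}\sup_tX\le\sup_{t\ge t_0}\omega$. Letting $t_0\to\infty$ proves \eqref{exp}. Formula \eqref{const} then follows from \eqref{main} and \eqref{Lam}.

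It remains to give data with $M\ne0$. Since $J\in H^1(\R_+)$ and $J(0)=0$,
\begin{equation}\label{flux}
\int_0^LM\,dx_3-\int_0^L\!\!\int_{\R^2}B_0\,dx_h\,dx_3=J(L)\longrightarrow0\qquad(L\to\infty).
\end{equation}
So it suffices that the double integral have a nonzero limit. Let $\phi$ be smooth, supported in the unit disc, with $\int_{\R^2}\phi=1$. Let $n$ be smooth, with $n=0$ on $[0,1]$ and $n=1$ on $[2,\infty)$. Take
\[
a_0=0,\qquad v_0=0,\qquad B_0=\delta(\partial_3A,0,-\partial_1A),\qquad A\df n(x_3)\,x_3^{-2}\phi(x_h/x_3).
\]
The field $B_0$ is divergence free and vanishes near the wall, so the data are compatible. It is supported in $\{x_3\ge\max(1,|x_h|)\}$, where it and all its derivatives are $O(\delta x_3^{-3})$. Hence $B_0\in H^k$ for every $k$, and $[B_0]_1\lesssim\delta(1+|x_h|)^{-5/2}$. Thus \eqref{H} and \eqref{Hco} hold for small $\delta>0$.

Finally, $\int B_0\,dx_h=\delta n'(x_3)e_1$. The double integral in \eqref{flux} therefore equals $\delta e_1$ for $L\ge2$, and $M\neq0$. \qed

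\begin{rema}
Compactly supported examples also exist. Take $U_0=(0,0,\delta B_*)$, where $B_*\in C_c^\infty(\Omega)$ is divergence free and $\int B_*\,dx_h\not\equiv0$. The estimate proved in \cite[Section 3.2]{GWX} gives $\theta^{3/4}\|v^\eps\|_{H^1}+\theta^{1/2}\|B^\eps\|\le C\delta$, with $C$ independent of $\eps$ and of small $\delta$. It passes to the limit and yields $[J]_0\le C\delta^2$. If $M$ were zero, the identity in \eqref{flux} would give $[J]_0\ge c\delta$. So $M\ne0$ for small $\delta$.
\end{rema}

\section{Convergence rate on bounded time intervals}\label{S4}

In this section we prove Theorem \ref{Th3}. Constants may depend on $T$, and $\|\cdot\|_T$ denotes the norm of $L^2(\Omega_T)$. By Theorem \ref{Th1} and Hardy's inequality,
\begin{equation}\label{up}
\|(\bar\rho,\bar v,\bar B,\nabla\bar v,\bar v/x_3)\|_T\lesssim\eps^{\frac34}.
\end{equation}
The $H^3$ bound on the limit solution shows that $r$, $V$, $B$, their gradients, and $\partial_tr$ are bounded. In particular,
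\begin{equation}\label{lip}
|V|+|B_3|+\big|B_h-B_h|_{x_3=0}\big|\lesssim x_3.
\end{equation}

\subsection{Estimate in the absence of a layer}

Suppose $\gamma\equiv0$, and take $W=B$ in Lemma \ref{L4}. Since $b_3=0$ on the wall,
\[
\mathcal R=\eps\int_\Omega\partial_3B\cdot\partial_3b=-\eps\int_\Omega\partial_3^2B\cdot b .
\]
Thus $\mathcal E'\le K\mathcal E+C\eps\mathcal E^{1/2}$ on $(0,T)$, and Gronwall's inequality proves (i).

\subsection{Lower bound of the magnetic error}

Suppose $\gamma\not\equiv0$. Choose an $\R^2$-valued function $\zeta(t,x_h)$, compactly supported in $(0,T)\times\R^2$, such that
\begin{equation}\label{zeta}
\zeta,\nabla_h\zeta\in L^\infty,\qquad\partial_t\zeta,\Delta_h\zeta\in L^2,\qquad\int_0^T\!\!\int_{\R^2}\gamma\cdot\zeta\,dx_h\,dt=1.
\end{equation}
Let $\chi\in C_c^\infty([0,\infty))$ equal $1$ near $0$. For $0<\nu\le1$ set
\[
\ell\df\nu\eps^{\frac12},\qquad\chi_\ell(x_3)\df\chi(x_3/\ell),\qquad\Phi\df(\zeta\chi_\ell,0).
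\]
With constants independent of $\nu$,
\begin{equation}\label{Phi}
\|\Phi\|_T+\|(\partial_t+\Delta_h)\Phi\|_T+\|x_3\nabla\Phi\|_T\lesssim\ell^{\frac12},\qquad|x_3\nabla\Phi|\lesssim1.
\end{equation}
The difference $\bar B$ satisfies $\partial_3\bar B_h=-\gamma$ on the wall, and
\[
\partial_t\bar B-\Delta_h\bar B-\eps\partial_3^2\bar B=\eps\partial_3^2B+N,\qquad N\df f(V,\bar B)+f(\bar v,B)+f(\bar v,\bar B).
\]
Test this equation against $\Phi$. Since $\partial_3\Phi=0$ on the wall, \eqref{zeta} gives
\[
-\eps\Big(1+\int_{\Omega_T}\bar B_h\cdot\zeta\,\chi_\ell''\Big)=\int_{\Omega_T}\Big(\bar B\cdot(\partial_t+\Delta_h)\Phi+\eps\,\partial_3^2B\cdot\Phi+N\cdot\Phi\Big).
\]
If $u$ vanishes on the wall and $\dv A=0$, the divergence form of $f$ shows that
\[
\Big|\int_{\Omega_T}f(u,A)\cdot\Phi\Big|\lesssim\int_{\Omega_T}\frac{|u|}{x_3}\,|A|\,|x_3\nabla\Phi| .
\]
By \eqref{up}, \eqref{lip} and \eqref{Phi}, the right side of the tested equation is therefore at most
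\[
C\big(\eps^{\frac34}\ell^{\frac12}+\eps^{\frac32}\big)=C\eps\big(\nu^{\frac12}+\eps^{\frac12}\big)
\]
in absolute value. We now fix $\nu$ small. For all small $\eps$,
\begin{equation}\label{low}
\Big|\int_{\Omega_T}\bar B_h\cdot\zeta\,\chi_\ell''\Big|\ge\frac12.
\end{equation}
Since $\|\zeta\chi_\ell''\|_T\lesssim\ell^{-3/2}$, we conclude that $\|\bar B\|_T\gtrsim\ell^{3/2}$. This is (ii).

\begin{rema}
In case (ii), the trace inequality gives $\|\gamma\|_{L^2}^2\lesssim\|\bar B\|_T^{1/2}\|\partial_3^2\bar B\|_T^{3/2}$. With \eqref{up}, this implies $\|\partial_3^2B^\eps\|_T\gtrsim\eps^{-1/4}$ for small $\eps$. So the uniform bound of Theorem \ref{ThB} cannot be extended to a second normal derivative of $B^\eps$.
\end{rema}

\subsection{Lower bound of the density error}

Write $B_w\df B_h|_{x_3=0}$ and suppose $\gamma\cdot B_w\not\equiv0$. Choose $\kappa\in C_c^\infty((0,T)\times\R^2)$ with $\iint\kappa\,\gamma\cdot B_w=1$. By Theorem \ref{ThA} and the trace theorem, $\zeta=\kappa B_w$ satisfies \eqref{zeta}. We fix $\nu$ so that \eqref{low} holds. From now on $\ell\sim\eps^{1/2}$.

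Take the difference of the third components of the two momentum equations, in conservative form. It reads
\begin{equation}\label{mom}
\partial_3\Pi=\partial_tA_0+\dv_hA_h+\partial_3A_3,\qquad\Pi\df P(\rho)-P(r)+B_w\cdot\bar B_h-(2\mu+\lambda)\dv\bar v,
\end{equation}
where
\begin{align*}
A_0&\df rV_3-\rho v_3,\\
A_h&\df rV_3V_h-\rho v_3v_h+\mu(\nabla_h\bar v_3-\partial_3\bar v_h)+B^\eps_3B^\eps_h-B_3B_h,\\
A_3&\df rV_3^2-\rho v_3^2+B_3\bar B_3+\tfrac12\bar B_3^2-\tfrac12|\bar B_h|^2-(B_h-B_w)\cdot\bar B_h.
\end{align*}
Let $E\df|\bar\rho|+|\bar v|+|\bar B|$. By \eqref{lip},
\[
|A_0|+|A_h|\lesssim E+|\nabla\bar v|+E^2,\qquad|A_3|\lesssim x_3E+E^2 .
\]
Test \eqref{mom} against $\kappa\chi_\ell'$, which is supported where $x_3\sim\ell$. By \eqref{up},
\begin{equation}\label{Pi}
\Big|\int_{\Omega_T}\Pi\,\kappa\chi_\ell''\Big|\lesssim\eps^{\frac34}\ell^{-\frac12}+\eps^{\frac32}\ell^{-2}\lesssim\eps^{\frac12}.
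\end{equation}

To estimate the viscous part of $\Pi$, test the equation
\[
\partial_t\bar\rho+\dv(\bar\rho v)+\bar v\cdot\nabla r+r\dv\bar v=0
\]
against $\Theta\df\kappa\chi_\ell''/r$. We obtain
\[
\int_{\Omega_T}\kappa\chi_\ell''\dv\bar v=\int_{\Omega_T}\Big(\bar\rho(\partial_t\Theta+V\cdot\nabla\Theta)+\bar\rho\,\bar v\cdot\nabla\Theta-\Theta\,\bar v\cdot\nabla r\Big).
\]
Here $\|\partial_t\Theta+V\cdot\nabla\Theta\|_T\lesssim\ell^{-3/2}$ by \eqref{lip}. Also $|x_3\nabla\Theta|\lesssim\ell^{-2}$ and $\|x_3\Theta\|_T\lesssim\ell^{-1/2}$. By \eqref{up}, the right side is at most $C\ell^{-3/2}\|\bar\rho\|_T+C\eps^{1/2}$ in absolute value.

The pressure part of $\Pi$ contributes at most $C\ell^{-3/2}\|\bar\rho\|_T$ to the integral in \eqref{Pi}. The magnetic part contributes the integral in \eqref{low}. Therefore
\[
\tfrac12\le C\ell^{-\frac32}\|\bar\rho\|_T+C\eps^{\frac12},
\]
which proves (iii).

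\subsection{Data that generate a layer}

Let $D$ be the unit disc. Choose a divergence free field $w\in C_c^\infty(\R^2;\R^2)$ with $w=e_1$ on $D$, and a nonzero function $q\in C_c^\infty(D)$. Take
\[
a_0=0,\qquad B_0=\delta\chi(x_3)(w,0),\qquad v_0=\chi(x_3)\Big(\delta x_3\,q\,e_2+\frac{x_3^2}2z\Big),
\]
where
\[
z_h\df-\frac{\delta^2}\mu\Big(w\cdot\nabla_hw-\frac12\nabla_h|w|^2\Big),\qquad z_3\df-\delta\,\frac{\mu+\lambda}{2\mu+\lambda}\,\partial_2q.
\]
On the wall, $\Delta v_0=z$ and $\nabla\dv v_0=(\delta\partial_2q+z_3)e_3$. Our choice of $z$ therefore makes $\partial_tv|_{t=0}$ vanish there. The other compatibility conditions are immediate, and \eqref{H} and \eqref{Hco} hold for small $\delta>0$.

Since $f(V,B)$ is continuous in time with values in $H^2$, the trace $\Gamma\df\partial_3f_h(V,B)|_{x_3=0}$ is continuous with values in $L^2(\R^2)$. The induction equation and $\gamma(0)=0$ give
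\[
\gamma(t)=\int_0^te^{(t-s)\Delta_h}\Gamma(s)\,ds .
\]
Hence $t^{-1}\gamma(t)\cdot B_w(t)\to\Gamma(0)\cdot B_w(0)$ in $L^2(\R^2)$ as $t\to0$. Over $D$ and near the wall we have $B_0=\delta e_1$ and $v_{0,1}=0$, so $f_1(v_0,B_0)=-\delta\dv v_0$ there. Consequently, on $D$,
\[
\Gamma(0)\cdot B_w(0)=-\delta^2(\delta\partial_2q+z_3)=-\frac{\mu\,\delta^3}{2\mu+\lambda}\,\partial_2q\not\equiv0.
\]
Thus $\gamma\cdot B_w\not\equiv0$ on $(0,T)\times\R^2$ for every $T>0$. The proof of Theorem \ref{Th3} is complete. \qed

\appendix
\section{Some useful inequalities}\label{App}

We use the classical inequalities
\begin{equation}\label{a1}
\|F\|_{L^6}\lesssim\|\nabla F\|\quad(F\in H^1),\qquad\|F\|_{L^\infty}\lesssim\|\nabla F\|_{H^1}\quad(F\in H^2),
\end{equation}
Hardy's inequality $\|F/x_3\|\le2\|\partial_3F\|$ on $H^1_0(\Omega)$, and the bound $\|\phi\|_{L^\infty}^2\le2[\phi]_0[\phi']_0$ on $H^1(\R_+)$. We also need the following elementary estimates.

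\begin{lemm}
For $F,F_1,F_2\in H^1(\Omega)$ and $\phi_1,\phi_2\in H^1(\R_+)$, the following hold whenever their right sides are finite:
\begin{gather}
\|F\|_{4,k}\lesssim\|F\|_{2,k}^{\frac12}\|\nabla_hF\|_{2,k}^{\frac12}\qquad(k=0,1,2),\label{a2}\\
\|F_1F_2\|\lesssim\|\nabla_hF_1\|^{\frac12}\|\partial_3F_1\|^{\frac12}\|F_2\|^{\frac12}\|\nabla_hF_2\|^{\frac12},\label{a3}\\
[\phi_1\phi_2]_1\lesssim[\phi_1]_1[\phi_2]_1,\qquad[\phi_1\phi_2]_{3/2}\lesssim[\phi_1]_1[\phi_2]_{3/2}+[\phi_1]_{3/2}[\phi_2]_1,\label{a4}\\
\|F\|_{L^\infty}\lesssim\int_{\R^2}[\hat F]_0^{\frac12}[\partial_3\hat F]_0^{\frac12}d\xi\lesssim\|F\|^{\frac12}\|(1-\Delta_h)^{\frac32}\partial_3F\|^{\frac12},\label{a5}\\
\|F\|_{H^k_{co}}\lesssim\|F\|^{1-\frac km}\|F\|_{H^m_{co}}^{\frac km}\qquad(0\le k\le m).\label{a6}
\end{gather}
\end{lemm}

\begin{proof}
For \eqref{a2}, apply Ladyzhenskaya's inequality in $\R^2$ to $x_h\mapsto[F]_k$. The gradient of this function is bounded by $[\nabla_hF]_k$.

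For \eqref{a3}, the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$ gives, for every $x_3$,
\[
\|F_1(\cdot,x_3)\|_{L^4(\R^2)}^2\lesssim\int_{\R^2}|\xi|\,[\hat F_1]_0[\partial_3\hat F_1]_0\,d\xi\lesssim\|\nabla_hF_1\|\,\|\partial_3F_1\|.
\]
Combine this with Ladyzhenskaya's inequality for $F_2(\cdot,x_3)$ and integrate in $x_3$.

Leibniz's rule gives the first bound in \eqref{a4}, and also $[\phi_1\phi_2]_2\lesssim[\phi_1]_1[\phi_2]_2+[\phi_1]_2[\phi_2]_1$. Their geometric mean is the second bound.

Estimate \eqref{a5} follows from Fourier inversion and H\"older's inequality, since $(1+|\xi|^2)^{-3/4}\in L^2(\R^2)$.

Finally, the fields $Z_j$ commute, and integration by parts with them produces no boundary terms. Hence $\|F\|_{H^k_{co}}^2\lesssim\|F\|_{H^{k-1}_{co}}\|F\|_{H^{k+1}_{co}}$ for $k\ge1$. Iteration gives \eqref{a6}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GX} S. Gao and F. Xie, work on the compressible MHD equations with horizontal magnetic diffusion in the half space, quoted here from its restatement in \cite[Theorems 1.8 and 1.9]{GWX}.
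\end{thebibliography}

\end{document}
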